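\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of confinement for vortex patches in self-similar expanding configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zbarsky's theorem that three vortex patches, placed far apart in a generic self-similarly expanding point vortex configuration, follow that configuration forever under the 2D Euler flow, with radii at most $t^{1/4+\epsilon}$. The proof measures the size of a patch with a weight adapted to the strain of the other two, and estimates all moments of this weight with one identity. It also shows that the radii are at most $t^{1/4+o(1)}$, and its constants depend only on an $L^p$ bound for some $p>1$.
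\end{abstract}

\section{Introduction}
Consider the 2D Euler equation in vorticity form. We identify $\R^2$ with $\C$ and choose the unit of time so that the Biot--Savart kernel is $x^\perp/|x|^2=i/\bar x$. The equation then reads
\[
\partial_t\omega+u\cdot\nabla\omega=0,\qquad \overline{u(x)}=-i\int\frac{\omega(x')}{x-x'}\,dx'.
\]
By a patch we mean a bounded, compactly supported vorticity of one sign. Patches that are small compared with their mutual distances are modeled by point vortices, whose positions $x_j$ and masses $\Omega_j$ obey
\begin{equation}\label{eq:pv}
\frac{dx_j}{dt}=U_j(x),\qquad \overline{U_j(x)}=-i\sum_{l\ne j}\frac{\Omega_l}{x_j-x_l}.
\end{equation}
Marchioro and Pulvirenti~\cite{MP93} justified this model on bounded time intervals. Longer intervals were reached by Butt\`a and Marchioro~\cite{BM18} for special configurations and by Meyer~\cite{Meyer} for nearly circular vortices. The system~\eqref{eq:pv} has three-vortex solutions that spiral outward self-similarly at the rate $\sqrt t$, see~\cite{Aref07}. This paper is about the behavior, for all time, of patches placed on such a solution.

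For a single patch, Marchioro~\cite{M94} bounded the radius of the support by $Ct^{1/3}$. Iftimie--Sideris--Gamblin~\cite{ISG} lowered this to $C(t\log t)^{1/4}$ by using the center of mass, and the appendix of their paper gives a proof by high moments. Recently Cao--Fan--Wang~\cite{CFW} removed the logarithm. They showed that the moments of order $4k+2$ satisfy a quadratic convolution inequality, which is strong enough to bound the support by letting $k\to\infty$.

In an expanding configuration, each patch is also strained by the others at a rate of order $1/t$. This is not integrable, and estimating it in absolute value costs a power of $t$ that depends on the configuration. Such a loss appears in the work of Iftimie--Marchioro~\cite{IM18} on one patch moving among prescribed point vortices. Zbarsky~\cite{Z} avoided the loss and treated three arbitrary patches, obtaining radii at most $t^{1/4+\epsilon}$. Later, D\'avila--del Pino--Musso--Parmeshwar~\cite{DDMP} constructed particular expanding solutions whose cores stay bounded. For general data, the argument of~\cite{Z} is the only one we know. It deals with the strain twice: once in the moments, by an integration by parts in time, and once on the outermost particles, by averaging over each revolution. It splits the interaction integrals into several regions, and it treats short and long times separately.

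We deal with the strain once. Let $z$ be the position relative to the center of a patch. We replace $|z|^2$ by
\[
h=|z|^2e^{\re(bz^2)},
\]
where $b=O(1/t)$ is the strain coefficient. The level sets of $h$ are the streamlines of a point vortex in this strain, so the strain cancels pointwise from the derivative of $h$ along particles. What remains is the difference between the velocity of the patch and that of a point vortex. In complex notation, its effect on any power of $h$ is a difference quotient, see~\eqref{eq:master}, and the mean value theorem bounds it. The first power controls the second moment, and the high powers control the support. No splitting in space or time is needed, and no individual orbit has to be tracked.

Several ingredients are borrowed. From~\cite{Z} we take the control of the triangle of centers by the point vortex invariants, the use of energy to keep each patch concentrated, and the idea of correcting the moments. Indeed, to first order in $b$, the moments of $h$ are the renormalized moments of~\cite{Z}. From~\cite{CFW} we take the moments of order $4k+2$, the convolution form of their differential inequality, and the limit $k\to\infty$. Symmetrizing the kernel is classical~\cite{Delort,ISG}. So is using a stream function as a radial variable, and weights adapted to the flow also appear in work on viscous vortices, for example~\cite{Nguyen}. Our contribution is to combine the weight $h$ with the identity~\eqref{eq:master}.

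The only facts about the Euler equation that we quote are the following~\cite{Y63,MP94,MB}. Bounded, compactly supported initial vorticity gives a unique global solution. Its velocity is bounded and continuous, its vorticity is transported by a flow of area-preserving homeomorphisms, and the quantities
\[
\int x\,\omega(x)\,dx,\qquad L=\iint\log|x-x'|\,\omega(x)\omega(x')\,dx\,dx'
\]
are conserved.

\section{Point vortex systems}
Fix nonzero masses $\Omega_1,\Omega_2,\Omega_3$. The system~\eqref{eq:pv} conserves
\[
X=\sum_j\Omega_jx_j,\qquad I=\sum_j\Omega_j|x_j|^2,\qquad E=\sum_{j<l}\Omega_j\Omega_l\log|x_j-x_l|^2.
\]
Throughout, $y=(y_1,y_2,y_3)$ is a triangle that is neither collinear nor equilateral, with
\begin{equation}\label{eq:config}
X(y)=0,\qquad I(y)=0,\qquad \sum_{j<l}\Omega_j\Omega_l=0,
\end{equation}
and which expands self-similarly under~\eqref{eq:pv}. These are the hypotheses of~\cite{Z}. As there, the size of $y$ is normalized so that the expansion factor is $\sqrt t$. That is, $t^{1/2+i\kappa}y$ solves~\eqref{eq:pv} for some $\kappa\in\R$, or equivalently
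\begin{equation}\label{eq:selfsim}
U_j(y)=\left(\tfrac12+i\kappa\right)y_j.
\end{equation}
An example, up to translation and dilation, is given by masses $-2,-2,1$ at the points $-1,1,1+i\sqrt2$, see~\cite{MP94,Z}.

For nonzero $\lambda\in\C$ we have, using~\eqref{eq:config} for the last identity,
\begin{equation}\label{eq:scaling}
U_j(\lambda x)=U_j(x)/\bar\lambda,\qquad I(\lambda x)=|\lambda|^2I(x),\qquad E(\lambda x)=E(x).
\end{equation}
To factor out rotations and dilations, we use the surface
\[
S=\{\tilde y\in\C^3: X(\tilde y)=0,\ \tilde y_1-\tilde y_2=y_1-y_2\}.
\]
Every $x\in\C^3$ with $X(x)=0$ and $x_1\ne x_2$ can be written uniquely as $x=\lambda\tilde y$ with $\tilde y\in S$, namely with $\lambda=(x_1-x_2)/(y_1-y_2)$. The next lemma is a form of \cite[Lemma 1]{Z}, and we prove it in the appendix.

\begin{lemma}\label{lem:shape}
The functions $I$ and $E$ are smooth coordinates on $S$ near $y$. In particular, there are $\sigma,C>0$ such that every $\tilde y\in S$ with $|\tilde y-y|\le\sigma$ consists of three distinct points and satisfies
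\[
|\tilde y-y|\le C\big(|I(\tilde y)|+|E(\tilde y)-E(y)|\big).
\]
\end{lemma}

\section{The result and the motion of the centers of mass}
\begin{theorem}\label{thm:main}
Let $(y_j,\Omega_j)$ be as above, and let $p>1$ and $M,\rho>0$. There are constants $T$ and $C$, and a constant $C_\eta$ for each $\eta>0$, with the following property. Suppose that $t_0\ge T$ and $\omega(t_0)=\sum_j\omega_j(t_0)$, where at time $t_0$:
\begin{enumerate}
\item $\int x\,\omega\,dx=0$.
\item $\omega_j\in L^\infty$ has one sign and $\int\omega_j=\Omega_j$.
\item $\supp\omega_j\subseteq B(\sqrt{t_0}\,y_j,\rho)$ and $\|\omega_j\|_{L^p}\le M$.
\end{enumerate}
Let $\omega_j(t)$ be the transport of $\omega_j(t_0)$ by the Euler flow, and let $x_j(t)=\Omega_j^{-1}\int x\,\omega_j(t,x)\,dx$. Then for all $t\ge t_0$:
\begin{enumerate}
\item $\omega=\sum_j\omega_j$, where $\omega_j$ has one sign and $\int\omega_j=\Omega_j$.
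\item $x_j=\lambda\tilde y_j$, where $\lambda(t)\in\C$ and $\tilde y(t)\in S$ satisfy
\begin{equation}\label{eq:centers}
|\tilde y-y|+\left|\frac{|\lambda|^2}{t}-1\right|\le Ct_0^{-1/3}.
\end{equation}
\item $\supp\omega_j\subseteq B(x_j,C_\eta t^{1/4+\eta})$ for every $\eta>0$.
\end{enumerate}
\end{theorem}

We make two comments. First, this contains the main theorem of~\cite{Z}. Given $\epsilon>0$, take $p=2+\epsilon$ and $\eta=\epsilon/2$, write $\lambda=\gamma e^{i\beta}$, and enlarge $T$ until $CT^{-1/3}<\epsilon$ and $C_\eta T^{-\epsilon/2}<\epsilon$. Then $|\tilde y_j-y_j|<\epsilon$, $|\gamma/\sqrt t-1|<\epsilon$ and $\supp\omega_j\subseteq B(x_j,\epsilon t^{1/4+\epsilon})$, which are the conclusions there. The choice of $S$ is immaterial: passing to another surface through $y$ in $\{X=0\}$, transverse to rotations and dilations, multiplies $\lambda$ and $\tilde y$ by factors $1+O(|\tilde y-y|)$. Second, $T$ does not depend on $\eta$, so the radii are at most $t^{1/4+o(1)}$. This was suggested as likely in~\cite{Z}.

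\medskip
\noindent\textbf{Proof.}
The constants $C$, $c$, $C_1$ and those implicit in $O(\cdot)$ depend only on $(y_j,\Omega_j)$, $p$, $M$ and $\rho$. In particular, they do not depend on $t_0$, $\eta$, $\|\omega\|_{L^\infty}$, or the order of the moments below. We take $T\ge1$ large in terms of these constants.

The first conclusion holds because the flow preserves area, and for the same reason $\|\omega_j(t)\|_{L^p}\le M$. Also $X(x_1,x_2,x_3)=\int x\,\omega\,dx=0$, so we can write $x_j=\lambda\tilde y_j$ with $\tilde y\in S$ as long as $x_1\neq x_2$. Define the probability measures
\[
d\mu_j(z)=\Omega_j^{-1}\omega_j(t,x_j+z)\,dz,\qquad\text{which satisfy}\qquad\int z\,d\mu_j=0,
\]
and set
\[
R(t)=\max_j\max_{z\in\supp\mu_j}|z|,\qquad J(t)=\sum_j\int|z|^2\,d\mu_j.
\]
Our bootstrap assumptions are
\begin{equation}\label{eq:boot}
|\tilde y-y|\le\sigma,\qquad \tfrac12\le|\lambda|^2/t\le2,\qquad R\le t^{1/3}.
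\end{equation}
At time $t_0$ we have $x_j=\sqrt{t_0}\,y_j+O(1)$ and $R\le2\rho$, so they hold strictly. Let $[t_0,T_*)$ be the largest such interval on which they hold. All estimates below are on this interval. There $|x_j|\le C\sqrt t$, and any two points of different patches, as well as any two centers, are at a distance between $c\sqrt t$ and $C\sqrt t$.

We first expand the velocity. For $l\ne j$, $d=x_j-x_l$, $z\in\supp\mu_j$ and $w\in\supp\mu_l$,
\[
\frac1{d+z-w}=\frac1d-\frac{z-w}{d^2}+O\big(t^{-3/2}(|z|^2+|w|^2)\big).
\]
Integrating against $\mu_l(dw)$ and summing over $l\neq j$, we get
\[
\overline{u(x_j+z)}=\overline{U_j(x)}-i\Omega_j\left(\int\frac{d\mu_j(w)}{z-w}+b_jz\right)+O\big(t^{-3/2}(|z|^2+J)\big),
\]
where $b_j=-\Omega_j^{-1}\sum_{l\ne j}\Omega_l(x_j-x_l)^{-2}$. The term in large parentheses has mean zero with respect to $\mu_j(dz)$, by antisymmetry and $\int z\,d\mu_j=0$. Since $\dot x_j=\int u(x_j+z)\,d\mu_j$ and $J\le3t^{2/3}$, it follows that
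\begin{equation}\label{eq:xdot}
\dot x_j=U_j(x)+O(t^{-3/2}J)=U_j(x)+O(t^{-5/6}).
\end{equation}
Subtracting, we see that a particle $x_j(t)+z(t)$ of the $j$th patch obeys
\begin{equation}\label{eq:zdot}
\dot{\bar z}=-i\Omega_j\left(\int\frac{d\mu_j(w)}{z-w}+b_jz\right)+O\big(t^{-3/2}(|z|^2+J)\big).
\end{equation}
By~\eqref{eq:xdot} we have $\dot x_j=O(t^{-1/2})$, so
\begin{equation}\label{eq:b}
|b_j|\le Ct^{-1},\qquad|\dot b_j|\le Ct^{-2}.
\end{equation}

Next we prove~\eqref{eq:centers}. The vector field $U$ conserves $I$ and $E$, whose gradients at $x(t)$ are $O(t^{1/2})$ and $O(t^{-1/2})$. So~\eqref{eq:xdot} gives
\[
\frac d{dt}I(x)=O(t^{-1/3}),\qquad\frac d{dt}E(x)=O(t^{-4/3}).
\]
At time $t_0$, \eqref{eq:config} and~\eqref{eq:scaling} give $I(x)=O(t_0^{1/2})$ and $E(x)=E(y)+O(t_0^{-1/2})$. Integrating in time and using~\eqref{eq:scaling} again, we find $I(\tilde y)=O(t^{-1/3})$ and $E(\tilde y)=E(y)+O(t_0^{-1/3})$. By Lemma~\ref{lem:shape}, $|\tilde y-y|\le Ct_0^{-1/3}$. Then~\eqref{eq:xdot}, \eqref{eq:scaling} and~\eqref{eq:selfsim} give
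\[
\frac d{dt}|\lambda|^2=2\re\frac{U_1(\tilde y)-U_2(\tilde y)}{y_1-y_2}+O(t^{-1/3})=1+O(t_0^{-1/3}).
\]
Since $|\lambda(t_0)|^2=t_0+O(t_0^{1/2})$, this proves~\eqref{eq:centers} on $[t_0,T_*)$. It remains to bound $R$.

\section{Growth of the patches}\label{sec:growth}
For $k\ge0$, define
\[
h_j(t,z)=|z|^2e^{\re(b_jz^2)},\qquad H_k(t)=\sum_j\int h_j^{2k+1}\,d\mu_j.
\]
On the disk $|z|\le t^{1/3}$, which contains the support of every $\mu_j$, we have $|b_jz^2|\le Ct^{-1/3}\le\log2$. Hence on this disk
\begin{equation}\label{eq:equiv}
\tfrac12|z|^2\le h_j\le2|z|^2,\qquad\text{and so}\qquad J\le2H_0.
\end{equation}
In Section~\ref{sec:moments} we prove the two inequalities
\begin{align}
H_0'&\le\frac Ct\sum_j\left(\int|z|\,d\mu_j\right)^2+Ct^{-7/6}H_0,\label{eq:H0}\\
H_k'&\le C_1k\sum_{l=0}^{k-1}H_lH_{k-1-l}+C_1kt^{-7/6}H_k\qquad(k\ge1).\label{eq:Hk}
\end{align}
Here we use them to finish the proof. Fix $\eta>0$.

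We start with $H_0$, for which we use the energy $L$. The interaction of two different patches contributes $\Omega_j\Omega_l(\log t+O(1))$ to $L$, and the logarithms cancel by~\eqref{eq:config}. Thus
\[
\sum_j\Omega_j^2\iint\log|z-w|\,d\mu_j(z)d\mu_j(w)=L+O(1).
\]
The left side is at most $C$ at time $t_0$, and therefore at all times. The negative part of $\log|\cdot|$ lies in the dual space of $L^p$, so by H\"older's inequality it contributes at most $C$ to each integral. It follows that $\iint\log_+|z-w|\,d\mu_jd\mu_j\le C$. So for $r>1$, the set $\{|z-w|>r\}$ has $\mu_j\otimes\mu_j$ measure at most $C/\log r$. Using $z=\int(z-w)\,d\mu_j(w)$ and Cauchy--Schwarz on this set, we get
\[
\int|z|\,d\mu_j\le\iint|z-w|\,d\mu_jd\mu_j\le r+\left(\frac{CH_0}{\log r}\right)^{1/2}.
\]
Insert this in~\eqref{eq:H0} and take $r$ large depending on $\eta$. This gives
\[
H_0'\le\big(\eta t^{-1}+Ct^{-7/6}\big)(H_0+C_\eta).
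\]
Since $H_0(t_0)\le C$ and $t^{-7/6}$ is integrable, Gr\"onwall's inequality yields $H_0\le Bt^\eta$, where $B$ depends on $\eta$ but not on $t_0$.

We now turn to the higher moments. Let $c_k$ be the Catalan numbers, so that $c_0=1$, $c_k=\sum_{l=0}^{k-1}c_lc_{k-1-l}$ and $1\le c_k\le4^k$. We claim that
\begin{equation}\label{eq:claim}
H_k\le F_k:=c_kBt^\eta\big(\Lambda t^{1+\eta}\big)^k,\qquad\text{where }\Lambda=2C_1B+64\rho^4.
\end{equation}
The case $k=0$ was just proved. Let $k\ge1$, and assume~\eqref{eq:claim} for all smaller indices. We have
\[
\sum_{l=0}^{k-1}F_lF_{k-1-l}=\frac{B}{\Lambda t}F_k,\qquad F_k'\ge\frac ktF_k,
\]
and we may assume $C_1T^{-1/6}\le\frac12$. Then~\eqref{eq:Hk} gives $H_k'\le\frac k{2t}(F_k+H_k)$, and hence
\[
(H_k-F_k)'\le\frac k{2t}(H_k-F_k).
\]
At time $t_0$ we have $h_j\le8\rho^2$ on $\supp\mu_j$, so $H_k\le(64\rho^4)^kH_0\le F_k$ at that time. This proves~\eqref{eq:claim}.

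Take the $(2k+1)$th root of~\eqref{eq:claim} and let $k\to\infty$. We obtain $h_j\le(4\Lambda t^{1+\eta})^{1/2}$ on $\supp\mu_j$, so by~\eqref{eq:equiv},
\begin{equation}\label{eq:R}
R\le2\Lambda^{1/4}t^{(1+\eta)/4}.
\end{equation}
With $\eta=1/6$, this says $R\le Ct^{7/24}$, which is at most $\frac12t^{1/3}$ when $T$ is large. Together with~\eqref{eq:centers}, this improves every inequality in~\eqref{eq:boot}, so $T_*=\infty$ by continuity. Thus~\eqref{eq:centers} and~\eqref{eq:R} hold for all $t\ge t_0$ and all $\eta>0$. Theorem~\ref{thm:main} follows once we have proved~\eqref{eq:H0} and~\eqref{eq:Hk}.

\subsection{The moment inequalities}\label{sec:moments}
We fix $j$, drop it from the notation, and work on the disk $|z|\le t^{1/3}$. Writing $\dbar=\partial/\partial\bar z$, we have
\[
\dbar h=h\,\overline{\left(\frac1z+bz\right)}=zA(bz^2),\qquad\text{where }A(\tau)=e^{\re\tau}(1+\bar\tau).
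\]
The derivative of $h$ along a particle is $\dot h=\partial_th+2\re(\dbar h\,\dot{\bar z})$. By~\eqref{eq:b}, $\partial_th=O(t^{-4/3}h)$. Since $|\dbar h|\le Ct^{1/3}$, the error term in~\eqref{eq:zdot} contributes $O(t^{-7/6}(h+J))$. The main point is that $(1/z+bz)\,\dbar h$ is real. Subtracting it inside the imaginary part removes the strain:
\begin{align}
\dot h&=2\Omega\im\left[\dbar h\left(\int\frac{d\mu(w)}{z-w}+bz\right)\right]+O\big(t^{-7/6}(h+J)\big)\nonumber\\
&=2\Omega\im\left[\dbar h\left(\int\frac{d\mu(w)}{z-w}-\frac1z\right)\right]+O\big(t^{-7/6}(h+J)\big).\label{eq:hdot}
\end{align}
Because $\int d\mu=1$ and $\int w\,d\mu=0$, we have
\[
\int\frac{d\mu(w)}{z-w}-\frac1z=\int\frac{w^m}{z^m(z-w)}\,d\mu(w)\qquad\text{for both }m=1\text{ and }m=2.
\]
Let $n=2k+1$. We use $m=1$ if $k=0$ and $m=2$ if $k\ge1$, and we set $g=z^{-2m}h^{2k}\,\dbar h$. Multiply~\eqref{eq:hdot} by $nh^{n-1}$, integrate against $\mu(dz)$, and symmetrize in $z$ and $w$. The double integral converges absolutely, since $z^mg$ and the density of $\mu$ are bounded. For the error term, \eqref{eq:equiv} and H\"older's inequality give $J\int h^{n-1}d\mu\le6H_k^{1/n}H_k^{(n-1)/n}=6H_k$. We arrive at
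\begin{equation}\label{eq:master}
\frac d{dt}\int h^n\,d\mu=n\Omega\im\iint(zw)^m\,\frac{g(z)-g(w)}{z-w}\,d\mu(z)d\mu(w)+O\big(nt^{-7/6}H_k\big).
\end{equation}
To bound the difference quotient, note that $|bz^2|\le1$. So for a fixed smooth function $f$, the function $f(bz^2)$ equals $f(0)+O(|b||z|^2)$ and has gradient $O(|b||z|)$.

First let $k=0$. Then
\[
g=\frac1z+\frac{A(bz^2)-1}{z}.
\]
The first term contributes $-1$ to the integrand in~\eqref{eq:master}, which is real and drops out. The second term is Lipschitz with constant $C|b|\le C/t$, so it contributes at most $C|z||w|/t$. Summing over $j$ gives~\eqref{eq:H0}.

Now let $k\ge1$. Then
\[
g=h^{2k-2}G,\qquad\text{where }G=\frac{\bar z^2}{z}\,e^{2\re(bz^2)}A(bz^2).
\]
The function $G$ is Lipschitz with constant $C$ and satisfies $|G|\le C|z|$. Also $|\nabla(h^2)|\le C|z|^3$. Suppose $|w|\le|z|$, and put $P=h(z)^2$ and $Q=h(w)^2$. Then
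\[
g(z)-g(w)=P^{k-1}\big(G(z)-G(w)\big)+G(w)(P-Q)\sum_{l=0}^{k-2}P^lQ^{k-2-l},
\]
where $|G(w)(P-Q)|\le C|z|^4|z-w|\le CP|z-w|$. Since $|zw|^2\le4h(z)h(w)$, we conclude that
\[
\left|(zw)^2\,\frac{g(z)-g(w)}{z-w}\right|\le C\sum_{l=0}^{k-1}h(z)^{2l+1}h(w)^{2(k-1-l)+1},
\]
with $C$ independent of $k$. Both sides are symmetric in $z$ and $w$, so the bound also holds when $|w|>|z|$. Inserting it in~\eqref{eq:master}, using $n\le3k$ and summing over $j$ gives~\eqref{eq:Hk}. This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Proof of Lemma~\ref{lem:shape}}
Let $\Gamma=\sum_j\Omega_j$. By~\eqref{eq:config}, $\Gamma^2=\sum_j\Omega_j^2>0$. Hence $S$ is an affine plane, parametrized by $\tilde y_3-\tilde y_1$. Put
\[
s_1=|\tilde y_2-\tilde y_3|^2,\qquad s_2=|\tilde y_1-\tilde y_3|^2,\qquad s_3=|\tilde y_1-\tilde y_2|^2.
\]
Then $s_3$ is constant on $S$, and since $y$ is not collinear, $(s_1,s_2)$ are smooth coordinates on $S$ near $y$. Using $X=0$, we have on $S$
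\begin{align*}
\Gamma I&=\Omega_2\Omega_3s_1+\Omega_1\Omega_3s_2+\Omega_1\Omega_2s_3,\\
E&=\Omega_2\Omega_3\log s_1+\Omega_1\Omega_3\log s_2+\Omega_1\Omega_2\log s_3.
\end{align*}
So the Jacobian of $(I,E)$ with respect to $(s_1,s_2)$ is a nonzero multiple of $1/s_2-1/s_1$. If it vanished at $y$, then $s_1=s_2$ there, and~\eqref{eq:config} would give $0=\Gamma I(y)=\Omega_1\Omega_2(s_3-s_1)$. The triangle $y$ would then be equilateral, which is excluded. The lemma follows from the inverse function theorem.\qed

\end{document}
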